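\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\act}{\triangleleft}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
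\newcommand{\fm}{\mathfrak{m}}

\title[Rigidity of tracial central states]{Rigidity of tracial central states on simple compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\QG$ be a connected compact matrix quantum group without non-trivial closed normal quantum subgroups. We prove that either $\QG$ is a compact Lie group, or it is the dual of a discrete group, or every tracial central state on $\QG$ is a convex combination of the counit and the Haar state. We extend the classification to central extensions. Without assuming simplicity, we show that if $\QG$ has trivial center and $L^\infty(\QG)$ is a factor, then every extremal tracial central state other than the Haar state lives on a proper normal quantum subgroup. No knowledge of generators, relations or fusion rules is used.
\end{abstract}

\maketitle

\section{Introduction}

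Invariance under conjugation leads to two classical classification problems. For a compact group one asks for the invariant probability measures. The extremal ones correspond to conjugacy classes, so a simple compact Lie group has a continuum of them. For a discrete group one asks for the invariant positive-definite functions, and simplicity does not decide the answer. The infinite alternating group has a continuum of extremal ones \cite{Tho}, while $PSL_2(\mathbb{Q})$ has only two \cite{PT}.

Freslon, Skalski and Wang \cite{FSW} united the two problems by considering states on the Hopf $*$-algebra $\Pol(\QG)$ of a compact quantum group which are both \emph{tracial} and \emph{central} for the convolution product. They asked for a description of these states, and obtained one for the $q$-deformations of compact Lie groups, for $O_N^+$ with $N\geqslant 3$, and for $S_N^+$ and $H_N^+$ with $N\geqslant 6$. In each case an extremal state is the Haar state or comes from the center of $\QG$. Their proofs are specific to each family and rely on root systems or on the Weingarten formula, but they attribute the outcome to an interplay between centrality and noncommutativity. This leads to the following question.
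\begin{itemize}
\item Is this rigidity a feature of particular examples, or does it hold for every simple quantum group which is neither a group nor a group dual?
\end{itemize}

We show that it is a general law. We work with connected compact matrix quantum groups, the framework in which Sh.~Wang \cite{Wan} began the theory of simple compact quantum groups, and we call $\QG$ \emph{simple} if its only closed normal quantum subgroups are the trivial one and $\QG$. Our main results are as follows.
\begin{itemize}
\item If $\QG$ is a simple connected compact matrix quantum group and $\Pol(\QG)$ is neither commutative nor cocommutative, then every tracial central state on $\QG$ is a convex combination of the counit and the Haar state (Theorem \ref{thm:simple}).
\item If $\QG/Z(\QG)$ is as above and $\QG$ has no non-trivial one-dimensional representation, then an extremal tracial central state on $\QG$ is the Haar state or an extremal trace on the center $Z(\QG)$ (Theorem \ref{thm:extension}).
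\item If $\QG$ is any connected compact matrix quantum group with trivial center such that $L^\infty(\QG)$ is a factor, then an extremal tracial central state on $\QG$ is the Haar state or factors through a proper normal quantum subgroup (Theorem \ref{thm:factor}).
\end{itemize}
The first result covers all the absolutely simple quantum groups of \cite{Wan}, a class which is far from being classified. Within that class, a single non-obvious tracial central state forces $\QG$ to be a Lie group. The second applies to every compact quantum group with the fusion rules of a simple compact Lie group, unless its quotient by the center is classical. It contains the classifications of states in \cite{FSW} (for $q$-deformations, when the Lie group is simple), together with the cases $S_4^+$, $S_5^+$ and $H_N^{s+}$, $s<\infty$, left open there. Unlike \cite{FSW}, we use positivity in an essential way and say nothing about arbitrary tracial central functionals.

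Let us outline the proof. A tracial central state $\phi$ is a harmonic function for a Markov chain on $\Irr(\QG)$ which models random conjugation. If the chain has a non-trivial finite class, a rescaling argument at the counit produces a representation whose coefficients are central in $\Pol(\QG)$. Otherwise we follow the GNS representation of $\phi$ along the chain and obtain a weak limit $\Pi$, which is non-zero unless $\phi$ is a combination of the counit and the Haar state. The key observation is that traciality and centrality together force the coefficients of $\Pi\Pi^*$ to commute. Both $\QG$ and its dual therefore act on a classical probability space. A geometric argument, based on connectedness, shows that these actions are trivial, so that $\Pi$ is a multiple of a unitary. From this we again extract a representation with central coefficients. For a simple quantum group, this means that $\Pol(\QG)$ is commutative.

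Several ingredients have precedents. Weak limits of group elements are a standard tool in character theory, as in Okounkov's proof of Thoma's theorem \cite{Oko}. We twice deduce amenability from centrality by the Choquet--Deny argument \cite{CD,Fog}; compare the amenability of unitarily braided categories in \cite{LR}. The moment matrices of Section \ref{sec:infinity} are borrowed from the study of uniformly distributed measures \cite{KP}, and the Appendix is a braided version of Dietzmann's lemma from group theory. Central Gaussian functionals, which appear in Section \ref{sec:chain}, were studied for free easy quantum groups in \cite{FFS}.

Section \ref{sec:prelim} fixes notation and contains three elementary lemmas. In Section \ref{sec:chain} we introduce the Markov chain and treat its finite classes. Sections \ref{sec:infinity} and \ref{sec:central} deal with infinite classes. The main theorems and examples are in Section \ref{sec:classification}, and the Appendix proves a finiteness result used in Section \ref{sec:infinity}.

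\section{Preliminaries}\label{sec:prelim}

We refer to \cite{NT} for the general theory. Throughout, $\QG$ is a compact quantum group and $A=\Pol(\QG)$, with counit $\varepsilon$, antipode $S$ and Haar state $h$. We use Sweedler's notation. Representations are unitary and, unless stated otherwise, finite-dimensional. A representation $\alpha$ has matrix $u^\alpha\in B(H_\alpha)\otimes A$, dimension $d_\alpha$ and character $\chi_\alpha$, and $\triv$ is the trivial representation. For $I\subset\Irr(\QG)$, let $A_I$ be the span of the coefficients of the elements of $I$. If $I$ is finite, we put $\chi_I=\sum_{\alpha\in I}d_\alpha\chi_\alpha$. The normalised trace of a matrix is denoted by $\tr$.

We call $\QG$ a \emph{matrix} quantum group if $A$ is finitely generated, and \emph{connected} if $\C1$ is the only finite-dimensional Hopf $*$-subalgebra of $A$. Closed normal quantum subgroups correspond bijectively to Hopf $*$-subalgebras $B\subset A$ which are \emph{ad-invariant}, meaning that $a_{(1)}BS(a_{(2)})\subset B$ for all $a\in A$. The subgroup has Hopf algebra $A/AB^+$, where $B^+=B\cap\ker\varepsilon$ and $AB^+=B^+A$; see \cite[Section 1.2]{Chi}.

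The \emph{center} $Z(\QG)$ is the dual of the universal grading group $\Lambda$ of the fusion rules. It is the normal quantum subgroup corresponding to the neutral component $A_e=\Pol(\QG/Z(\QG))$ of the $\Lambda$-grading of $A$. The algebra $A_e$ is generated by the coefficients of the representations $\bar\alpha\otimes\alpha$, $\alpha\in\Irr(\QG)$; see \cite{GN} and \cite[Section 2]{Chi}. Thus $\QG$ has trivial center exactly when these coefficients generate $A$.

For a functional $n$ on $A$ we write $n[\alpha]=(\id\otimes n)(u^\alpha)$. A functional $\psi$ is \emph{central} if $\psi(a_{(1)})a_{(2)}=a_{(1)}\psi(a_{(2)})$ for all $a$. Equivalently, every $\psi[\alpha]$ is an intertwiner, hence a scalar $\widehat\psi(\alpha)$ when $\alpha$ is irreducible. It is \emph{tracial} if and only if the flip exchanges $\psi[\alpha\otimes\beta]$ and $\psi[\beta\otimes\alpha]$ for all $\alpha,\beta$. If $\psi$ has both properties, then applying centrality to $ba$ and to $ab$ gives
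\begin{align}
a_{(1)}S(a_{(3)})\,\psi(a_{(2)}b)&=S(b_{(1)})b_{(3)}\,\psi(ab_{(2)}),\label{eq:left}\\
S(a_{(1)})a_{(3)}\,\psi(a_{(2)}b)&=b_{(1)}S(b_{(3)})\,\psi(ab_{(2)}).\label{eq:right}
\end{align}
As in \cite{FSW}, we abbreviate ``tracial central state'' to TCS. The TCS form a compact convex set. We say that a TCS $\phi$ is \emph{non-degenerate} if $\widehat\phi(\alpha)\neq1$ for every irreducible $\alpha\neq\triv$.

\begin{lem}\label{lem:kernel}
Let $\phi$ be a TCS and $I=\{\alpha\in\Irr(\QG):\widehat\phi(\alpha)=1\}$. Then $A_I$ is an ad-invariant Hopf $*$-subalgebra, and $\phi$ factors through the corresponding normal quantum subgroup. If $\phi$ is non-degenerate, then $\QG$ is of Kac type.
\end{lem}

\begin{proof}
Let $\pi$ be the GNS representation. Since $\phi$ induces a faithful trace on $\pi(A)''$, we have $\widehat\phi(\alpha)=1$ if and only if $(\id\otimes\pi)(u^\alpha)=1$. Hence $A_I$ is a Hopf $*$-subalgebra on which $\pi=\varepsilon$. For $a\in A$ and $b\in A_I$, the element $c=a_{(1)}bS(a_{(2)})$ satisfies
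\[
(\id\otimes\phi)\Delta(c)=a_{(1)}b_{(1)}S(a_{(4)})\,\phi\big(a_{(2)}b_{(2)}S(a_{(3)})\big)=c,
\]
so $c\in A_I$. Finally, if $I=\{\triv\}$, then the convolution powers of $(\varepsilon+\phi)/2$ are tracial and converge to $h$.
\end{proof}

In the Kac case $S^2=\id$, and we realise $\bar\alpha$ by the unitary matrix $(u_{ij}^{\alpha*})$. The vector $\sum_ie_i\otimes e_i$ is then invariant in $\alpha\otimes\bar\alpha$ and in $\bar\alpha\otimes\alpha$. Consequently, the partial trace of an intertwiner over its first or last tensor factor is again an intertwiner. The next lemma will let us turn an approximate relation into exact commutation.

\begin{lem}\label{lem:commute}
Let $\QG$ be of Kac type, let $\psi$ be a tracial central functional and let $\alpha,\kappa\in\Irr(\QG)$. Suppose that $\widehat\psi(\kappa)$ is not an eigenvalue of $\psi[\sigma\otimes\kappa]$ for any non-trivial irreducible $\sigma\subset\bar\alpha\otimes\alpha$. Then the coefficients of $\kappa$ commute with those of $\bar\alpha\otimes\alpha$.
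\end{lem}

\begin{proof}
The $\widehat\psi(\kappa)$-eigenspace of $\psi[\bar\alpha\otimes\alpha\otimes\kappa]$ is $(\sum_ie_i\otimes e_i)\otimes H_\kappa$. By traciality, that of $\psi[\alpha\otimes\kappa\otimes\bar\alpha]$ is $\{\sum_ie_i\otimes\xi\otimes e_i:\xi\in H_\kappa\}$. By centrality, this space is a subrepresentation. So for each coefficient $b$ of $\kappa$ there is $b'\in A$ with $u^\alpha(1\otimes b)u^{\alpha*}=1\otimes b'$. It follows that $u^\alpha_{kl}b=b'u^\alpha_{kl}$ and $bu^{\alpha*}_{ij}=u^{\alpha*}_{ij}b'$, and therefore $b$ commutes with $u^{\alpha*}_{ij}u^\alpha_{kl}$.
\end{proof}

We will use the Choquet--Deny argument in the following well-known form.

\begin{lem}\label{lem:CD}
Let $a,p$ be commuting elements of a Banach algebra such that $\|a\|\leqslant1$ and $\|p-\lambda a\|\leqslant1-\lambda$ for some $\lambda\in(0,1)$. Then $\|ap^k-p^{k+1}\|\to0$.
\end{lem}

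\begin{proof}
Write $p=\lambda a+(1-\lambda)b$ and $B_k(j)=\binom kj\lambda^j(1-\lambda)^{k-j}$. Then
\[
ap^k-p^{k+1}=(1-\lambda)\sum_j\big(B_k(j-1)-B_k(j)\big)a^jb^{k+1-j}.
\]
By unimodality of $B_k$, the norm is at most $2\max_jB_k(j)$, which tends to $0$.
\end{proof}

\section{The conjugation chain and its finite classes}\label{sec:chain}

In this section $\QG$ is a compact matrix quantum group of Kac type. We fix a self-conjugate representation $u$, of dimension $d$, whose coefficients generate $A$.

Let $\ell^\infty=\prod_{\alpha\in\Irr(\QG)}B(H_\alpha)$ be the von Neumann algebra of functionals $n$ with $\sup_\alpha\|n[\alpha]\|<\infty$. Its product is convolution, and its center consists of the bounded functions on $\Irr(\QG)$. Put
\[
\Ad(n)=\big(u^\alpha(n[\alpha]\otimes1)u^{\alpha*}\big)_\alpha\in\ell^\infty\vt L^\infty(\QG),\qquad \E=(\id\otimes h)\circ\Ad.
\]
Then $\E$ is the center-valued trace: $\E(n)[\alpha]=\tr(n[\alpha])$ for irreducible $\alpha$. For finite $I$, the indicator function $1_I$ is the functional $h(\,\cdot\,\chi_I^*)$.

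Define $\Phi:A\to A$ by $\Phi(a)=d^{-1}\sum_{i,j}u_{ij}au_{ij}^*$. This map is unital and $*$-preserving. It is symmetric on $L^2(\QG)$ because $u\cong\bar u$. We have
\[
(n\circ\Phi)[\beta]=\iota^*n[u\otimes\beta\otimes\bar u]\iota,\qquad \iota\xi=d^{-1/2}\sum_ie_i\otimes\xi\otimes e_i,
\]
so $n\mapsto n\circ\Phi$ is a unital completely positive map of $\ell^\infty$. Hence $Pf=\E(f\circ\Phi)$ defines a Markov operator on $\Irr(\QG)$, with transition probabilities
\[
P(\beta,\gamma)=\frac{d_\gamma}{d_\beta}\,h\big(\Phi(\chi_\beta)\chi_\gamma^*\big).
\]
They satisfy $d_\beta^2P(\beta,\gamma)=d_\gamma^2P(\gamma,\beta)$ and $P(\bar\beta,\bar\gamma)=P(\beta,\gamma)$. In particular $\Irr(\QG)$ splits into closed communicating classes, which we simply call \emph{classes}. One of them is $\{\triv\}$. For the dual of a discrete group they are the conjugacy classes. By a \emph{stationary mean} we understand a state $m$ on $\ell^\infty$ such that $m=m\circ\E=m\circ P\circ\E$.

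\begin{lem}\label{lem:chain}
Let $C$ be a class.
\begin{itemize}
\item[(i)] If $C$ is finite, then $\chi_C$ is central in $A$.
\item[(ii)] If $C$ is infinite and $\gamma\in C$, then there is a stationary mean $m$ which vanishes on finite subsets of $\Irr(\QG)$ and satisfies $m(\phi)=\widehat\phi(\gamma)$ for every TCS $\phi$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $0\leqslant1_C\circ\Phi\leqslant1$ and $\E(1_C\circ\Phi)=1_C$. As $\E$ is faithful, $1_C\circ\Phi=1_C$, and so $\Phi(\chi_C)=\chi_C$. Now use the identity
\[
\sum_{i,j}\|u_{ij}a-au_{ij}\|_2^2=2d\,h\big(a^*(a-\Phi(a))\big),\qquad a\in A.
\]

(ii) The chain on $C$ has an invariant measure of infinite mass, so it is not positive recurrent. The Ces\`aro averages of the measures $P^k(\gamma,\cdot)$ therefore tend to $0$ pointwise. Let $m$ be a weak$^*$ cluster point of these averages, composed with $\E$. Traciality gives $\phi\circ\Phi=\phi$, so $P\widehat\phi=\widehat\phi$ and $m(\phi)=\widehat\phi(\gamma)$.
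\end{proof}

\begin{prop}\label{prop:finite}
Suppose that $\QG$ is infinite and simple, and has trivial center. If there is a finite class other than $\{\triv\}$, then $A$ is commutative.
\end{prop}

\begin{proof}
Let $C$ be the union of such a class and its conjugate. Put $D=\varepsilon(\chi_C)$ and $c=\chi_C/D$, a self-adjoint central element of $A$. The functional $1_C$ is tracial. Hence, for $a\in A$ and $b\in A_C$, the map $(\id\otimes1_C)\Delta$ fixes $a_{(1)}bS(a_{(2)})$. So $A_C$ is ad-invariant, and by simplicity it generates $A$. Thus $\fm=\ker\varepsilon$ is generated, as a non-unital algebra, by the elements $u^\beta_{ij}-\delta_{ij}$ with $\beta\in C$. They satisfy
\begin{equation}\label{eq:laplace}
\sum_{\beta\in C}d_\beta\sum_{i,j}(u^\beta_{ij}-\delta_{ij})^*(u^\beta_{ij}-\delta_{ij})=2D(1-c).
\end{equation}

We first show that $1$ is an accumulation point of the spectrum of $c$ in $L^\infty(\QG)$. View $A$ as a dense subalgebra of the predual of $\ell^\infty$, and consider the central state $p=(1+c)/2$. Lemma \ref{lem:CD} applies to $a=1$, and to every $a$ which is a vector state on a block $B(H_\beta)$ with $\beta\in C$. These elements generate $A$, so $\|ap^k-\varepsilon(a)p^k\|\to0$ for all $a\in A$. The dual of $\QG$ thus has an invariant mean. By \cite{Rua} (see also \cite{Tom}), $\varepsilon$ is then continuous for the reduced norm, and $1=\varepsilon(c)$ lies in the spectrum of $c$. On the other hand, the spectral projection $q=1_{\{1\}}(c)$ satisfies $aq=\varepsilon(a)q$ by \eqref{eq:laplace}. Hence $h(\chi_\alpha q)=d_\alpha h(q)$ for all $\alpha$. Since $\Irr(\QG)$ is infinite, Bessel's inequality forces $q=0$.

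We can therefore choose $t_k\downarrow0$ such that the central projections $q_k=1_{[t_k,2t_k]}(1-c)$ are non-zero. The functionals $h(c^j\,\cdot)$ are tracial, central and real on characters, so the same holds for the states $\phi_k=h(q_k\,\cdot)/h(q_k)$. By \eqref{eq:laplace}, $\|aq_k\|=O(t_k^{r/2})$ for $a\in\fm^r$. Moreover
\[
Dt_k\leqslant\sum_{\beta\in C}d_\beta^2\big(1-\widehat\phi_k(\beta)\big)\leqslant2Dt_k,
\]
with non-negative summands. So $(\phi_k-\varepsilon)/t_k$ is pointwise bounded on the generators and on $\fm^2$, hence on $A$. Let $L$ be a cluster point of this sequence. It is a tracial central functional which vanishes on $1$ and on $\fm^3$, but not on $1-c\in\fm^2$.

For $b\in A$, put $\partial_b(a)=L(ab)-\varepsilon(a)L(b)-L(a)\varepsilon(b)$. These are $\varepsilon$-derivations, that is $\partial_b(aa')=\partial_b(a)\varepsilon(a')+\varepsilon(a)\partial_b(a')$, and they are not all zero. By \eqref{eq:left} and centrality,
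\begin{equation}\label{eq:derivation}
D_b(a):=a_{(1)}S(a_{(3)})\,\partial_b(a_{(2)})=S(b_{(1)})b_{(3)}\,\partial_{b_{(2)}}(a).
\end{equation}
The right-hand side shows that $D_b$ is an $\varepsilon$-derivation, while the definition gives
\[
D_b(aa')=D_b(a)\varepsilon(a')+a_{(1)}D_b(a')S(a_{(2)}).
\]
So $D_b(a')$ is fixed by the adjoint action, which means that it is central in $A$.

By \eqref{eq:derivation}, the space $\{\partial_b:b\in A\}$ is a comodule under $\partial_b\mapsto\partial_{b_{(2)}}\otimes S(b_{(1)})b_{(3)}$, with coefficients $D_b(a)$. If this comodule were trivial, each $\partial_b$ would be central. For irreducible $\alpha$, the operator $\partial_b[\bar\alpha\otimes\alpha]=\partial_b[\bar\alpha]\otimes1+1\otimes\partial_b[\alpha]$ would then be a scalar vanishing on the invariant vector, hence zero. Since $\QG$ has trivial center, all $\partial_b$ would vanish, which is false. So some non-trivial irreducible representation has central coefficients. They generate a commutative ad-invariant Hopf $*$-subalgebra, which must be $A$.
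\end{proof}

\section{Limits at infinity}\label{sec:infinity}

Throughout this section and the next, $\QG$ is a connected compact matrix quantum group with trivial center, and $\phi$ is an extremal non-degenerate TCS. By Lemma \ref{lem:kernel}, $\QG$ is of Kac type. Let $\pi$ be the GNS representation of $\phi$, let $M=\pi(A)''$ with its trace $\tau$, and let $H=L^2(M,\tau)$. We write $U^\alpha=(\id\otimes\pi)(u^\alpha)$ and $\phi_b=\phi(\,\cdot\,b)\in\ell^\infty$.

\subsection{A commutative Yetter--Drinfeld algebra}

Recall that a \emph{Yetter--Drinfeld module} has a right coaction $\delta(n)=n_{(0)}\otimes n_{(1)}$ and a right action $\act$ of $A$ such that
\begin{equation}\label{eq:YD}
\delta(n\act a)=n_{(0)}\act a_{(2)}\otimes S(a_{(1)})n_{(1)}a_{(3)}.
\end{equation}
A unital $*$-algebra with such a structure is a \emph{Yetter--Drinfeld algebra} if $\delta$ and all the maps $t_\alpha(n)=(n\act u^\alpha_{pq})_{p,q}$ are unital $*$-homomorphisms. It is \emph{braided commutative} if $n'n=n_{(0)}(n'\act n_{(1)})$ for all $n,n'$. See \cite{NY} for background.

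\begin{lem}\label{lem:trivial}
If the coaction on a Yetter--Drinfeld module is trivial, then $A$ acts on it through $\varepsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:YD}, the operator matrix $(\,\cdot\act u^\alpha_{pq})_{p,q}$ commutes with $u^\alpha$. For irreducible $\alpha$ it therefore has the form $1\otimes R_\alpha$. The matrix of $\bar\alpha\otimes\alpha$ then has the form $1\otimes R$, and $R=1$ because $\triv\subset\bar\alpha\otimes\alpha$. The coefficients of these representations generate $A$.
\end{proof}

Let $\cA\subset\ell^\infty$ be the unital $*$-algebra generated by the functionals $\phi_b$. Put $n\act a=n(a\,\cdot)$, so that $t_\alpha(n)=(n[\alpha\otimes\beta])_\beta$. We also consider the $*$-homomorphisms
\[
t'_\alpha(n)=(n[\beta\otimes\alpha])_\beta,\qquad \Ad'(n)=\big(u^{\beta*}(n[\beta]\otimes1)u^\beta\big)_\beta.
\]
By traciality, $\cA$ is stable under $\act$. By \eqref{eq:left} and \eqref{eq:right}, \emph{both} $\Ad$ and $\Ad'$ map $\cA$ into the algebraic tensor product $\cA\otimes A$. Take $\delta=\Ad$, that is $n_{(0)}(b)n_{(1)}=b_{(1)}S(b_{(3)})n(b_{(2)})$. Evaluating both sides of the required identities at $b\in A$ shows that $\cA$ is a braided commutative Yetter--Drinfeld algebra.

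We now pass to the bidual $(\ell^\infty)^{**}$, to which all bounded maps and states are extended normally, without change of notation. Let $\cM$ be the weak$^*$ closure of $\cA$ in the bidual. For finite $I\subset\Irr(\QG)$, let $\cA_I=\delta^{-1}(\cA\otimes A_I)$, and let $\widetilde\cA\subset\cM$ be the union of the weak$^*$ closures of the spaces $\cA_I$. On $\cA_I$ the coaction is given by finitely many bounded slices of $\Ad$, so it extends to the closure. Multiplication is separately weak$^*$-continuous, hence $\widetilde\cA$ is again a braided commutative Yetter--Drinfeld algebra.

The map $M_*\to\ell^\infty$, $\omega\mapsto\omega\circ\pi$, is the slice map of the unitary $(U^\beta)_\beta$, so it is completely contractive. Its range lies in the norm closure of $\cA$. Since $CB(M_*,\cM)=\cM\vt M$ isometrically \cite[Chapter 7]{ER}, there is a contraction $\Pi\in\cM\vt M$ such that
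\[
(\id\otimes\omega)(\Pi)=\omega\circ\pi,\qquad\omega\in M_*.
\]
It records all the weak limits of the unitaries $U^\beta$. Comparing slices with those of $(U^\beta)_\beta$, we obtain, for $n\in\cA$,
\begin{gather}
\Pi(n\otimes1)=(\id\otimes\pi)(\Ad(n))\,\Pi,\qquad(n\otimes1)\Pi=\Pi\,(\id\otimes\pi)(\Ad'(n)),\label{eq:intertwine}\\
(t_\alpha\otimes\id)(\Pi)=U^\alpha_{13}\Pi_{23},\qquad(t'_\alpha\otimes\id)(\Pi)=\Pi_{13}U^\alpha_{23}.\label{eq:translate}
\end{gather}
Put $\zz=\Pi\Pi^*$, and $z_\xi=(\id\otimes\tau(\xi\,\cdot))(\zz)$ for $\xi\in H$. Note that $\|z_\xi\|\leqslant\|\xi\|$.

Fix finite self-conjugate sets $I_k$ increasing to $\Irr(\QG)$. Choose self-adjoint elements $s_1,s_2,\ldots$ of $A$ such that, for each $k$, the first $r_k$ of them lie in $A_{I_k}$ and give an orthonormal basis of $\pi(A_{I_k})\subset H$. We write $\Pi_i=\phi_{s_i}$ for the coefficients of $\Pi$ in the basis $(\pi(s_i))$.

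\begin{lem}\label{lem:z}
The elements $z_\xi$ have the following properties.
\begin{itemize}
\item[(i)] They are central in $\cM$.
\item[(ii)] We have $t'_\alpha(z_\xi)=z_\xi\otimes1$ and $z_\xi\act a=z_{\xi\act a}$, where $\xi\act a=\pi(S(a_{(2)}))\,\xi\,\pi(a_{(1)})$.
\item[(iii)] The formula $\pi(b)\mapsto\pi(b_{(2)})\otimes S(b_{(1)})b_{(3)}$ defines a unitary representation of $\QG$ on $H$. If $\xi$ lies in a finite-dimensional subrepresentation, then $z_\xi\in\widetilde\cA$ and $\delta(z_\xi)=z_{\xi_{(0)}}\otimes\xi_{(1)}$.
\end{itemize}
\end{lem}

\begin{proof}
The second relation in \eqref{eq:intertwine} and its adjoint show that $\zz$ commutes with $\cA\otimes1$, which gives (i). Statement (ii) follows from \eqref{eq:translate}.

For (iii), traciality and then centrality give, for $b,c\in A$,
\begin{align*}
\phi(c_{(2)}^*b_{(2)})\,\big(S(c_{(1)})c_{(3)}\big)^*S(b_{(1)})b_{(3)}
&=\phi(b_{(2)}c_{(2)}^*)\,c_{(3)}^*S(b_{(1)}c_{(1)}^*)b_{(3)}\\
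&=\phi(b_{(1)}c_{(1)}^*)\,c_{(3)}^*S(b_{(2)}c_{(2)}^*)b_{(3)}=\phi(c^*b)1.
\end{align*}
So the representation is well defined and unitary. In the same way,
\[
\phi(b_{(2)}c_{(2)}^*)\,b_{(1)}S(b_{(3)})\big(c_{(1)}S(c_{(3)})\big)^*=\phi(bc^*)1.
\]
Hence the left coaction $\pi(b)\mapsto b_{(1)}S(b_{(3)})\otimes\pi(b_{(2)})$ is also well defined. On $\pi(A_{I_k})$ it has the form $\pi(s_i)\mapsto\sum_jv_{ij}\otimes\pi(s_j)$ for a unitary representation $v$.

By \eqref{eq:right}, for every representation $\beta$ the column $V_\beta=(\Pi_i[\beta])_{i\leqslant r_k}$ intertwines $\beta$ with $\beta\otimes v$. Taking the partial trace of $V_{\alpha\otimes\beta}(1\otimes V_\beta^*)$ over $v$, we find that
\[
\sum_{i\leqslant r_k}\Pi_i[\alpha\otimes\beta]\,(1\otimes\Pi_i[\beta]^*)
\]
commutes with $u^\alpha_{13}u^\beta_{23}$. In terms of the elements $z_b^k=\sum_{i\leqslant r_k}(\Pi_i\act b)\Pi_i^*$ of $\cA$, this reads
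\begin{equation}\label{eq:zk}
\Ad(z^k_b)=z^k_{b_{(2)}}\otimes S(b_{(1)})b_{(3)},\qquad b\in A.
\end{equation}
If $p_k$ is the projection of $H$ onto $\pi(A_{I_k})$, then $z_b^k$ is the slice of $\Pi(1\otimes p_k)\Pi^*$ by the vector functional $T\mapsto\langle\pi(b)T1,1\rangle$. So $z_b^k\to z_{\pi(b)}$ weak$^*$, which proves (iii) for $\xi\in\pi(A)$. The general case follows by approximating $\xi$ within finitely many isotypic components.
\end{proof}

Let $\cX$ be the unital $*$-algebra generated by the elements $z_\xi$ with $\xi$ as in (iii). It is a Yetter--Drinfeld subalgebra of $\widetilde\cA$ contained in the center of $\cM$. (To see that it is stable under $\act$, note that $z_{\xi\act a}\in\widetilde\cA$, so that this element is unchanged when $\xi\act a$ is replaced by its projection onto sufficiently many isotypic components.) The first relation in \eqref{eq:intertwine} extends to $\widetilde\cA$, and it yields
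\begin{equation}\label{eq:fixed}
(\id\otimes\pi)(\delta(F))\,\zz=(F\otimes1)\,\zz,\qquad F\in\cX.
\end{equation}

\subsection{Reduction to finite dimension}

Fix a stationary mean $m$. By Lemma \ref{lem:z} (i), $m$ turns $\zz$ into a classical random variable with values in the positive contractions of $M$. Let $\nu$ be its distribution, a probability measure on the separable real Hilbert space $H_{\mathrm{sa}}$, and let $X$ be the support of $\nu$. The element $z_\xi$ becomes the function $x\mapsto\tau(\xi x)$ on $X$.

The state $m$ is invariant under the coaction because $m=m\circ\E$. We claim that also
\begin{equation}\label{eq:stationary}
m(F)=(\tr\otimes m)(t_u(F)),\qquad F\in\cX.
\end{equation}
Indeed, $m(F)=m(\E(F)\circ\Phi)$. Since $\E(F)\in\cX$ and $t'_{\bar u}$ is trivial on $\cX$, we have $\E(F)\circ\Phi=(\tr\otimes\id)t_u(\E(F))$. Finally, $(\tr\otimes m)\circ t_u$ is invariant under $\E$, because $n[u\otimes\beta]$ and $\E(n)[u\otimes\beta]$ have the same trace.

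Consider the trace class operator $K\xi=\int\langle\xi,x\rangle x\,d\nu(x)$ on $H$. It satisfies $\langle K\eta,\xi\rangle=m(z_\xi^*z_\eta)$, so it commutes with the representation of $\QG$. The operator matrix $R=(\,\cdot\act u_{pq})_{p,q}$ is unitary. Indeed, it is the product of the matrix of right multiplications by $\pi(u_{pj})$ and the matrix of left multiplications by $\pi(u_{qj}^*)$, and both are unitary in the Kac case. By \eqref{eq:stationary},
\[
K=(\tr\otimes\id)\big(R^*(1\otimes K)R\big).
\]
The operators $R^*(1\otimes K)R$ and $1\otimes K$ have the same Hilbert--Schmidt norm, and the second is an orthogonal projection of the first. They are therefore equal, and $K$ commutes with the action of $A$.

Thus the eigenspaces of $K$ for non-zero eigenvalues are finite-dimensional and stable under the coaction, the action and the involution. They are contained in $M$, and $\xi\mapsto z_\xi\in L^\infty(X,\nu)$ is injective on their sum. Let $\cP\subset\cX$ be the unital algebra generated by the corresponding elements $z_\xi$.

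On a finite sum of these eigenspaces, $t_u$ is given by a unitary matrix. It acts on monomials of degree $k$ through the $k$-th tensor power of this matrix. By \eqref{eq:stationary}, the tensor of $k$-th moments of $\nu$ is fixed by the normalised partial trace of that unitary, hence by the unitary itself. So $m(F\act a)=\varepsilon(a)m(F)$ for $F\in\cP$. It follows that the image of $\cP$ in $L^\infty(X,\nu)$, which we still denote by $\cP$, is a weak$^*$-dense braided commutative Yetter--Drinfeld algebra on which $\nu$ is invariant.

By a \emph{symmetry} we will mean one of the following $*$-homomorphisms $\theta:\cP\to\cP\otimes B$:
\begin{itemize}
\item[(a)] $\delta$, with $B=L^\infty(\QG)$;
\item[(b)] $t_\alpha$ for $\alpha\in\Irr(\QG)$, with $B=B(H_\alpha)$ written on the right;
\item[(c)] $(\id\otimes\pi)\circ\delta$, with $B=M$.
\end{itemize}
Each satisfies $(\nu\otimes\id)\circ\theta=\nu(\cdot)1$, and $B$ has a faithful normal trace. So $\theta$ extends to a normal $*$-homomorphism $L^\infty(X,\nu)\to L^\infty(X,\nu)\vt B$. A function $F$ is \emph{invariant} if $\theta(F)=F\otimes1$ for all symmetries.

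Let $E$ be a finite-dimensional real subspace of $H_{\mathrm{sa}}$, contained in the sum of the above eigenspaces, whose complexification is stable under the coaction and the action. Fix an orthonormal basis of $E$, and let $\hat x=(\hat x_i)$ be the column of coordinates of the projection of $x$ onto $E$. Every symmetry has the form
\[
\theta(\hat x_i)=\sum_j\hat x_j\otimes g_{ji},
\]
where $g$ is a unitary matrix over $B$. Its entries are self-adjoint, because the functions $\hat x_i$ are real and linearly independent. We may therefore split the self-adjoint parts of the eigenspaces into mutually orthogonal minimal such subspaces $E_1,E_2,\ldots$ Their closed span contains $X$.

\subsection{Triviality of the symmetries}

We now fix $E=E_j$ and study the shape of $X$ near a point. For $x\in X$ and $r>0$, let $B(x,r)$ be the open ball in $H_{\mathrm{sa}}$, and put
\[
G_r(x)=\int_{B(x,r)}\hat y\,\hat y^{\,t}\,d\nu(y).
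\]

\begin{lem}\label{lem:covariance}
The function $x\mapsto\nu(B(x,r))$ is invariant. For every symmetry, applied entrywise, we have $\theta(G_r)=g^*G_r\,g$.
\end{lem}

\begin{proof}
We prove the second assertion; the first is obtained by omitting the factor $\hat y\hat y^t$. By normality of $\theta$ and bounded convergence, we may replace the indicator of the ball by a polynomial in $\|x-y\|^2$. We may then replace $x-y$ by its projection $x'-y'$ onto a finite sum $E'\supset E$ of spaces $E_l$. The function $\|x'\|^2$ is invariant, so it is enough to consider
\[
G(x)=\int\hat y\,\hat y^{\,t}\,\langle x',y'\rangle^k\,\|y'\|^{2a}\,d\nu(y).
\]
Write $G_{ij}(x)=\sum_lx'_l\,T_{ilj}$, where $l$ is a multi-index of length $k$, $x'_l$ is the corresponding monomial, and $T_{ilj}=\int\hat y_i\,y'_l\,\hat y_j\|y'\|^{2a}d\nu(y)$. Let $g'$ be the $k$-th tensor power of the matrix of $\theta$ on $E'$. Since $\nu$ is invariant, the real tensor $T$ is fixed by the unitary matrix $(g_{ii'}g'_{ll'}g_{jj'})$. Therefore
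\[
\sum_{i',j'}g_{ii'}\,\theta(G_{i'j'})\,g_{jj'}=\sum_lx'_l\sum_{i',l',j'}g_{ii'}g'_{ll'}g_{jj'}T_{i'l'j'}=G_{ij}.
\]
This says that $g\,\theta(G)\,g^*=G$.
\end{proof}

The next lemma is the only place in this section where connectedness is used.

\begin{lem}\label{lem:span}
For almost every $x$ with $\hat x\neq0$, the matrices $G_r(x)$, $r>0$, are all invertible.
\end{lem}

\begin{proof}
The support $Q_r(x)$ of $G_r(x)$ is the projection onto the span of $\{\hat y:y\in X\cap B(x,r)\}$. For small $r$ it equals a projection $Q(x)$, whose range contains $\hat x$. By Lemma \ref{lem:covariance} and normality, $\theta(Q_r)=g^*Q_rg$ and $\theta(Q)=g^*Qg$. The ranks of $Q_r$ and $Q$ are invariant functions, because $\sum_ig_{ki}g_{li}=\delta_{kl}$. So the sets
\[
Y=\{x\in X:Q_r(x)=Q(x),\ \nu(B(x,r/2))\geqslant s\},\qquad r,s>0,
\]
are invariant, and countably many of them cover $X$.

Fix such a set $Y$. If $x,y\in Y$ and $\|x-y\|<r$, then $Q(y)\leqslant Q_r(x)=Q(x)$, and so $Q(x)=Q(y)$ by symmetry. A subset of $Y$ whose points are at mutual distance at least $r$ has at most $1/s$ elements. Hence $Q$ takes finitely many values on $Y$. The entries of $1_YQ$ therefore generate a finite-dimensional unital $*$-subalgebra $\cF$ of $L^\infty(X,\nu)$.

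Since $\theta(1_YQ_{ij})=\sum_{k,l}1_YQ_{kl}\otimes g_{ki}g_{lj}$, the algebra $\cF$ is an equivariant quotient of the tensor algebra of $E_\C\otimes E_\C$, and so it is a Yetter--Drinfeld algebra. It is also braided commutative. Indeed, every element of $\cF$ is an $L^2$-limit of elements of $\cP$ lying in finitely many fixed isotypic components. The action and the slices of the coaction are $L^2$-bounded, so the identity $F'F=F_{(0)}(F'\act F_{(1)})$ passes to the limit in $L^1$.

By Theorem \ref{thm:finite} in the Appendix, the coefficients of the coaction on $\cF$ generate a finite-dimensional Hopf $*$-subalgebra. As $\QG$ is connected, this coaction is trivial, and by Lemma \ref{lem:trivial} so is the action. For almost every $x\in Y$, the real projection $Q(x)$ thus commutes with the matrices $g$ of all symmetries of types (a) and (b). By minimality of $E$, it is $0$ or $1$. If $\hat x\neq0$, it must be $1$.
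\end{proof}

\begin{prop}\label{prop:scalar}
For every stationary mean, the measure $\nu$ is concentrated on the scalar multiples of $1\in M$.
\end{prop}

\begin{proof}
We begin with a consequence of extremality. Suppose that a self-adjoint $y\in M$ is fixed by the coaction and that $y\act a=\varepsilon(a)y$ for all $a$. Then $y$ is central in $M$, and the functional $\tau(y\,\pi(\cdot))$ is tracial and central. For small $t>0$, the functionals $\tau((1\pm t(y-\tau(y)))\pi(\cdot))$ are TCS with average $\phi$. So $y$ is a scalar.

Let $E=E_j$, and let $\theta$ be the symmetry of type (c). Its matrix $g$ acts on $E_\C\otimes H$ by left multiplication. By \eqref{eq:fixed} and normality, $\theta(F)(x)\,x=F(x)\,x$ almost everywhere, for each $F\in L^\infty(X,\nu)$. Apply this to the entries of $\hat x$ and of $G_r$. For almost every $x$, all rational $r>0$ and all $e\in E_\C$, we get
\begin{equation}\label{eq:local}
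g^*(\hat x\otimes x)=\hat x\otimes x,\qquad(G_r(x)\otimes1)\,g\,(e\otimes x)=g\,(G_r(x)e\otimes x).
\end{equation}
Fix such an $x$ for which all $G_r(x)$ are invertible. For $\eta\in H$, define an operator $L_\eta$ on $E_\C$ by
\[
\langle L_\eta e,e'\rangle=\langle(g^*-1)(e\otimes\eta),e'\otimes x\rangle.
\]
It is linear in $\eta$, and $\|L_\eta\|\leqslant2\|\eta\|$. By \eqref{eq:local}, $L_\eta$ commutes with $G=G_r(x)$, and $L_y\hat y=0$ for almost every $y$. Hence $L_yG^{-1/2}\hat y=0$, and the Hilbert--Schmidt norm of $L_x$ satisfies
\[
\|L_x\|_{\mathrm{HS}}^2=\int_{B(x,r)}\|L_xG^{-1/2}\hat y\|^2d\nu(y)=\int_{B(x,r)}\|L_{x-y}G^{-1/2}\hat y\|^2d\nu(y)\leqslant4r^2\dim E.
\]
Letting $r\to0$ gives $L_x=0$. Since $g$ is unitary, $g(e\otimes x)=e\otimes x$ for all $e$.

By Lemma \ref{lem:span}, this holds for almost every $x$ with $\hat x\neq0$. So $g(e\otimes y)=e\otimes y$ for all $e$, where $y=\int\|\hat x\|^2x\,d\nu(x)$. The function $\|\hat x\|^2$ and the measure $\nu$ are invariant, hence so is the component of $y$ in each $E_l$. By the first paragraph, $y$ is a scalar, and it is non-zero. Therefore $g=1$.

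Now $g$ is the image under $\pi$ of the matrix of the representation of $\QG$ on $E_\C$. As $\phi$ is non-degenerate, this representation is trivial. By Lemma \ref{lem:trivial} the action on $E_\C$ is trivial too, so $E$ consists of scalars. The closed span of the spaces $E_j$ contains $X$, and the result follows.
\end{proof}

\section{Representations with central coefficients}\label{sec:central}

We keep the assumptions of Section \ref{sec:infinity}. In addition, we suppose that $m$ is a stationary mean which vanishes on finite sets and satisfies $m(\phi)\neq0$. Our aim is to find a representation to which Lemma \ref{lem:commute} applies.

Let $\cN$ be the finite von Neumann algebra obtained from $\ell^\infty$ by the GNS construction for the trace $m$. It is a normal quotient of $(\ell^\infty)^{**}$, and from now on $\Pi$ and $\Pi_i$ stand for their images in $\cN\vt M$ and $\cN$. Proposition \ref{prop:scalar} says that
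\[
\Pi\Pi^*=z\otimes1,
\]
where $z$ is the increasing limit of the elements $z^k=\sum_{i\leqslant r_k}\Pi_i\Pi_i^*$. These are central in $\cN$, by \eqref{eq:zk} with $b=1$. Put $N=\|z\|=\|\Pi\|^2$. Then $N>0$, because $(m\otimes\tau)(\Pi)=m(\phi)$.

The image of $m$ under $\beta\mapsto\bar\beta$ is also a stationary mean, and $\Pi_i[\bar\beta]$ is the entrywise conjugate of $\Pi_i[\beta]$. The objects attached to this mean are thus the conjugate algebra $\overline\cN$ and an element $\overline\Pi\in\overline\cN\vt M$ with coefficients $\overline{\Pi_i}$. Proposition \ref{prop:scalar} gives $\overline\Pi\,\overline\Pi^*=\bar z\otimes1$. Hence
\[
\Theta=\overline\Pi_{13}\Pi_{23}\in\overline\cN\vt\cN\vt M
\]
has norm at most $N$. Put $T=(\id\otimes\id\otimes\tau)(\Theta)=\sum_i\overline{\Pi_i}\otimes\Pi_i$.

\begin{lem}\label{lem:amenable}
We have $\|T\|=N$.
\end{lem}

\begin{proof}
Let $\eta\in(0,1)$. Choose $k$ and a non-zero central projection $p\in\cN$ with $z^kp\geqslant(1-\eta)Np$. The element $w=(z^{-1/2}p\otimes1)\Pi$ is a coisometry in the finite algebra $p\cN\vt M$, hence a unitary. Let $\cN_0\subset p\cN\subset B(\mathcal K)$ be the von Neumann algebra generated by its slices, where $\mathcal K=L^2(p\cN)$. We claim that $\cN_0$ is injective.

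Let $M_2\subset M\vt M$ be the weak closure of $(\pi\otimes\pi)\Delta(A)$. The slice of $\Pi_{12}\Pi_{13}$ by a normal functional $\Omega$ on $M\vt M$ is the image in $\cN$ of $\Omega\circ(\pi\otimes\pi)\circ\Delta$, as one checks on product functionals. It vanishes when $\Omega$ annihilates $M_2$. Since $z$ is central, it follows that $w_{12}w_{13}\in p\cN\vt M_2$. For $\omega\in M_*$, define a normal map on $B(\mathcal K)$ by
\[
\Psi_\omega(x)=(\id\otimes\omega)(w(x\otimes1)w^*).
\]
The composition $\Psi_\omega\Psi_{\omega'}$ is given by the same formula with $w_{12}w_{13}$ and $\omega\otimes\omega'$. By centrality of $\phi$, the functionals $\omega\otimes\tau$ and $\tau\otimes\omega$ agree on $M_2$. So $\Psi=(\id+\Psi_\tau)/2$ commutes with every $\Psi_\omega$.

Let $\omega$ be a state dominated by a multiple of $\tau$. Lemma \ref{lem:CD}, applied to $\id$ and to $\Psi_\omega$, gives $\|\Psi_\omega\Psi^l-\Psi^l\|\to0$. Such states span a dense subspace of $M_*$. A point-weak$^*$ cluster point of $(\Psi^l)$ therefore takes values in $\{x:w(x\otimes1)w^*=x\otimes1\}=\cN_0'$, and it is the identity there. So $\cN_0'$ is injective, and hence so is $\cN_0$.

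A normal tracial state $\rho$ on an injective von Neumann algebra is amenable, so that $\|\sum_i\overline{x_i}\otimes x_i\|_{\min}\geqslant\sum_i\rho(x_ix_i^*)$ for every finite family \cite[Theorem 6.2.7]{BO}. Apply this to $x_i=z^{-1/2}p\Pi_i$, $i\leqslant r_k$. Since $\sum_ix_ix_i^*\geqslant(1-\eta)p$ and $zp\geqslant(1-\eta)Np$, we obtain
\[
\Big\|\sum_{i\leqslant r_k}\overline{p\Pi_i}\otimes p\Pi_i\Big\|\geqslant(1-\eta)^2N.
\]
The sum over $i>r_k$ is the product of a row of norm $\|(z-z^k)p\|^{1/2}\leqslant(\eta N)^{1/2}$ and a column of norm at most $N^{1/2}$. So $\|T\|\geqslant((1-\eta)^2-\eta^{1/2})N$, and $\eta$ was arbitrary.
\end{proof}

\begin{prop}\label{prop:central}
Some non-trivial irreducible representation of $\QG$ has all its coefficients in the center of $A$.
\end{prop}

\begin{proof}
We first realise $\Theta$ as a limit of the unitaries $U^{\bar\beta\otimes\beta'}$. On bounded families $x(\beta,\beta')\in B(H_{\bar\beta}\otimes H_{\beta'})$, define a tracial state $m_2$ by averaging $\tr\,x(\beta,\beta')$ with respect to $m$, first over $\beta'$ and then over $\beta$. Its GNS von Neumann algebra $\cN_2$ contains $\overline\cN\vt\cN$. Let $j:\ell^\infty\to\cN_2$ be the unital $*$-homomorphism $j(n)=(n[\bar\beta\otimes\beta'])_{\beta,\beta'}$. The state $m_2\circ j$ is invariant under $\E$. Moreover $j(1_{\{\triv\}})=0$, because $m$ vanishes on finite sets. We claim that
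\begin{equation}\label{eq:double}
j(\phi_b)=\big(\id\otimes\id\otimes\tau(\,\cdot\,\pi(b))\big)(\Theta),\qquad b\in A.
\end{equation}
Indeed,
\[
\phi_b[\bar\beta\otimes\beta']=\sum_i\Pi_i[\bar\beta]\otimes(\phi_b\act s_i)[\beta'],
\]
where $i$ ranges over a finite set depending only on $\beta$. The row $(\Pi_i[\bar\beta])_i$ is contractive. So the part of the sum with $i>r$ has squared $L^2(m_2)$-norm at most $\sum_{i>r}m(|\phi_b\act s_i|^2)$. This tends to $0$ as $r\to\infty$, since the elements $\phi_b\act s_i$ are the coefficients of $\Pi(1\otimes\pi(b))$. The partial sums converge to the right-hand side of \eqref{eq:double}, which proves the claim.

In particular $T=j(\phi)$ is normal. By Lemma \ref{lem:amenable}, its spectrum contains a number $\lambda$ with $|\lambda|=N$. For $\eta>0$, put
\[
J=\{\kappa\in\Irr(\QG)\setminus\{\triv\}:|\widehat\phi(\kappa)-\lambda|<\eta\},\qquad q=j(1_J).
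\]
Then $q\neq0$, for otherwise $T-\lambda$ would be invertible. As $\|\Theta\|\leqslant N$,
\[
\|(\Theta-\lambda)(q\otimes1)\|_2^2\leqslant2N^2m_2(q)-2\,\mathrm{Re}\big(\bar\lambda\,m_2(Tq)\big)\leqslant2N\eta\,m_2(q).
\]
By \eqref{eq:double}, for every $b\in A$ we then have
\begin{equation}\label{eq:average}
m_2\circ j\big(1_J\,|\phi_b-\lambda\phi(b)1|^2\big)\leqslant2N\eta\,\phi(b^*b)\;m_2\circ j(1_J).
\end{equation}

Since $A$ is finitely generated and $\QG$ has trivial center, there is a finite set of irreducible representations $\alpha$ such that the coefficients of the corresponding $\bar\alpha\otimes\alpha$ generate $A$. Let $\Sigma$ be the finite set of their non-trivial irreducible components. For $\sigma\in\Sigma$, the block entries of $\phi[\sigma\otimes\kappa]$ are the matrices $\phi_b[\kappa]$ with $b=u^\sigma_{pq}$. Summing \eqref{eq:average} over these $b$, we find $\kappa\in J$ such that
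\[
\tr\,\big|\phi[\sigma\otimes\kappa]-\lambda\widehat\phi(\sigma)\big|^2\leqslant c\,\eta,\qquad\sigma\in\Sigma,
\]
with $c$ independent of $\eta$.

By Frobenius reciprocity, every irreducible component of $\sigma\otimes\kappa$ has dimension at least $d_\kappa/d_\sigma$. The eigenspaces of $\phi[\sigma\otimes\kappa]$ are subrepresentations, so each has relative dimension at least $d_\sigma^{-2}$. Hence \emph{every} eigenvalue of $\phi[\sigma\otimes\kappa]$ lies within $d_\sigma(c\eta)^{1/2}$ of $\lambda\widehat\phi(\sigma)$. On the other hand, $\widehat\phi(\kappa)$ lies within $\eta$ of $\lambda$, and $\lambda\widehat\phi(\sigma)\neq\lambda$ by non-degeneracy. For $\eta$ small enough, Lemma \ref{lem:commute} shows that the coefficients of $\kappa$ commute with a generating set of $A$.
\end{proof}

\section{Complete classification}\label{sec:classification}

We start with the statement which does not require simplicity.

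\begin{thm}\label{thm:factor}
Let $\QG$ be a connected compact matrix quantum group with trivial center. Suppose that $\QG$ has an extremal tracial central state $\phi\neq h$ which does not factor through a proper closed normal quantum subgroup. Then $\QG$ is of Kac type and has a finite class $C\neq\{\triv\}$. In particular, $\chi_C$ is a non-scalar central element of $\Pol(\QG)$, and $L^\infty(\QG)$ is not a factor.
\end{thm}

\begin{proof}
By Lemma \ref{lem:kernel}, $\phi$ is non-degenerate and $\QG$ is of Kac type. Choose an irreducible $\gamma\neq\triv$ with $\widehat\phi(\gamma)\neq0$. If the class of $\gamma$ is finite, take it as $C$. Otherwise Lemma \ref{lem:chain} (ii) provides a mean as in Section \ref{sec:central}, and Proposition \ref{prop:central} gives $\kappa\neq\triv$ with central coefficients. Then $\Phi(\chi_\kappa)=\chi_\kappa$, so $C=\{\kappa\}$ is a class. The last assertion follows from Lemma \ref{lem:chain} (i).
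\end{proof}

The following is the main result of the paper.

\begin{thm}\label{thm:simple}
Let $\QG$ be a simple connected compact matrix quantum group which is neither a classical group nor the dual of a discrete group. Then every tracial central state on $\QG$ is a convex combination of $\varepsilon$ and $h$. If $\QG$ is not of Kac type, then $\varepsilon$ is the only one.
\end{thm}

\begin{proof}
The center is a normal quantum subgroup and a group dual, so it is trivial. Also $\QG$ is infinite, being connected and non-trivial. Let $\phi\neq\varepsilon$ be an extremal TCS. By Lemma \ref{lem:kernel} and simplicity, $\phi$ is non-degenerate and $\QG$ is of Kac type. If $\phi\neq h$, then Theorem \ref{thm:factor} and Proposition \ref{prop:finite} show that $A$ is commutative, contrary to the assumption. So $\phi=h$, and the Krein--Milman theorem concludes the proof.
\end{proof}

Many examples become simple only after dividing by the center. The next theorem covers them.

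\begin{thm}\label{thm:extension}
Let $\QG$ be a compact quantum group with center $Z(\QG)=\widehat\Lambda$ and with no non-trivial one-dimensional representation. Suppose that $\QG/Z(\QG)$ is a simple connected compact matrix quantum group which is not classical. Then the extremal tracial central states on $\QG$ are the extremal traces of $\C[\Lambda]$, composed with the quotient map $A\to\C[\Lambda]$, together with $h$ if $\QG$ is of Kac type.
\end{thm}

\begin{proof}
Theorem \ref{thm:simple} applies to $\QG_0=\QG/Z(\QG)$. Let $\phi$ be an extremal TCS on $\QG$, with GNS representation $\pi$ and trace $\tau$. Its restriction to $A_e$ is $t\varepsilon+(1-t)h$ for some $t\in[0,1]$. If $t=1$, then $\pi=\varepsilon$ on $A_e$, and $\phi$ factors through $\C[\Lambda]$.

Suppose that $t<1$. Then $\QG_0$ is of Kac type. So is $\QG$, because the classical and quantum dimensions of every $\bar\alpha\otimes\alpha$ agree. Let $c$ be the average of $1$ and of the normalised character of a self-conjugate generating representation of $\QG_0$. The powers $\pi(c)^k$ converge strongly to the projection $q$ onto the vectors on which $A_e$ acts through $\varepsilon$. This projection is central in $\pi(A)''$, since $A_e^+A=AA_e^+$. The functionals $\phi(c^k\,\cdot)$ are central, being given by partial traces of intertwiners. So $\tau(q\,\pi(\cdot))$ is tracial and central, and extremality gives $q\in\{0,1\}$. As in the proof of Proposition \ref{prop:finite}, $1$ is not an eigenvalue of $c$ in $L^\infty(\QG_0)$. Hence $\tau(q)=t$, and so $t=0$.

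Thus $\phi=h$ on $A_e$. The irreducible characters of any fixed degree in $\Lambda$ are then orthonormal for $\phi$. By Bessel's inequality, $\sum_\beta d_\beta^2|\widehat\phi(\beta)|^2\leqslant1$ in each degree. Suppose that $\widehat\phi(\gamma)\neq0$. The set $I$ of irreducible representations with the same degree as $\gamma$ and the same value of $\widehat\phi$ is finite.

The indicator of a level set of $\widehat\phi$ is a tracial functional, because the flip exchanges the spectral projections of $\phi[\alpha\otimes\beta]$ and $\phi[\beta\otimes\alpha]$. So $1_I(ab)=1_I(ba)$ for $a\in A_e$ and $b\in A$, which means that $\chi_I$ commutes with $A_e$. The functional $h(\chi_I^*\chi_I\,\cdot)$ is therefore a multiple of a TCS on $\QG_0$. It vanishes on all but finitely many irreducible representations, so by Theorem \ref{thm:simple} it is a multiple of $h$. Hence $\chi_I^*\chi_I$ is a scalar. This forces $d_\gamma=1$, so $\gamma=\triv$ and $\phi=h$.

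Conversely, all tracial states of $\C[\Lambda]$ give TCS on $\QG$, and they form the face $t=1$. The face $t=0$ contains $h$ in the Kac case, and by the above it has no other extreme point.
\end{proof}

The hypotheses can often be read off from the fusion rules.

\begin{cor}\label{cor:Lie}
Let $G$ be a compact connected Lie group with simple Lie algebra, and let $\QG$ be a compact quantum group with the same fusion rules as $G$. Then either $\QG/Z(\QG)$ is a classical group, or the extremal tracial central states on $\QG$ are the points of $Z(G)$, together with $h$ if $\QG$ is of Kac type.
\end{cor}

\begin{proof}
The universal grading group is the dual of $Z(G)$ by \cite{Mug}, and $\QG/Z(\QG)$ has the fusion rules of $G/Z(G)$. Hopf $*$-subalgebras correspond to fusion subrings, so $\Pol(\QG/Z(\QG))$ has none except $\C1$ and itself. It is infinite-dimensional, hence $\QG/Z(\QG)$ is a simple connected matrix quantum group. The fusion rules of $G$ have no non-trivial invertible element, so Theorem \ref{thm:extension} applies.
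\end{proof}

Corollary \ref{cor:Lie} applies to the $q$-deformations of $G$ and to all its cocycle twists, including Rieffel deformations. By \cite{Ban1,Ban2}, it also applies to $O_N^+$ for $N\geqslant3$, and to the quantum automorphism groups of $C^*$-algebras of finite dimension at least $4$ with their canonical trace. In particular it covers $S_N^+$ for all $N\geqslant4$.

The fusion rules need not be commutative. For $N\geqslant4$ and $s<\infty$, the quantum reflection group $H_N^{s+}$ has free fusion rules with grading group $\mathbb Z/s\mathbb Z$ \cite{BV}. By \cite{Chi}, it has no non-trivial one-dimensional representation, and its quotient by the center is simple and connected. This quotient is generated by the $s$-th tensor power of the fundamental representation, and its Hopf algebra contains $\Pol(S_N^+)$. So the extremal TCS on $H_N^{s+}$ are $h$ and the $s$ points of the center, as predicted in \cite{FSW}.

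\begin{rmk}
For $\QG$ as in Theorem \ref{thm:simple}, every continuous convolution semigroup of TCS has the form $e^{-ct}\varepsilon+(1-e^{-ct})h$. Such a quantum group may have a rich supply of central L\'evy processes, as $O_N^+$ does \cite{CFK}. However, none with an unbounded generator can be tracial.
\end{rmk}

\begin{rmk}
The assumption on the center cannot be removed from Theorem \ref{thm:factor}, as the duals of free groups show \cite{OSV}. Connectedness enters the proof mainly through Lemma \ref{lem:span}, and finite generation mainly through Proposition \ref{prop:central}. We do not know whether Theorem \ref{thm:simple} holds without these two assumptions, for instance for finite simple quantum groups.
\end{rmk}

\appendix

\section{Finite-dimensional braided commutative algebras}

This appendix proves the finiteness statement used in Lemma \ref{lem:span}. It does not involve tracial central states. Dietzmann's lemma says that a finite conjugation invariant set of torsion elements generates a finite group. Its proof brings repeated letters of a long word next to each other and then shortens the word. We follow the same idea, with the Cauchy--Schwarz inequality in place of the pigeonhole principle.

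\begin{thm}\label{thm:finite}
Let $\QG$ be of Kac type, and let $\cF$ be the algebra of functions on a finite set $O$. Suppose that $\cF$ is a braided commutative Yetter--Drinfeld algebra with a faithful state $\nu$ which is invariant under the coaction and the action. Then the coefficients of the coaction generate a finite-dimensional Hopf $*$-subalgebra of $\Pol(\QG)$.
\end{thm}

\begin{proof}
Call a finite-dimensional Yetter--Drinfeld module with an inner product \emph{unitary} if the coaction and the operator matrices $(\,\cdot\act u^\alpha_{pq})_{p,q}$ are unitary. These modules form a $C^*$-tensor category with the unitary braiding $c(\xi\otimes\eta)=\eta_{(0)}\otimes\xi\act\eta_{(1)}$. By invariance, $\cF$ is unitary for the inner product given by $\nu$. The multiplication $\mu$ and the unit $\iota:\C\to\cF$ are morphisms, and $\mu c=\mu$.

The morphism $\mu\mu^*$ is multiplication by the function $x\mapsto\nu(\{x\})^{-1}$. So $\cF$ is also unitary for the inner product given by the counting measure, which we use from now on. We then have
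\[
\mu\mu^*=1,\qquad(\mu\otimes1)(1\otimes\mu^*)=\mu^*\mu,\qquad(\iota^*\otimes1)\mu^*=1,\qquad\|\iota\|^2=|O|.
\]
Write $c_i$ and $\mu_i$ for $c$ and $\mu$ acting on the factors $i$ and $i+1$ of a tensor power of $\cF$. For $1\leqslant j\leqslant n$, define an isometric morphism
\[
V_j=c_1c_2\cdots c_{j-1}\mu_j^*:\cF^{\otimes n}\to\cF^{\otimes(n+1)}.
\]
It doubles the $j$-th factor and moves one copy to the front. By naturality of the braiding, $(\iota^*\otimes1)V_j=1$. Hence
\begin{equation}\label{eq:pigeon}
\Big\|\sum_{j=1}^nV_j\xi\Big\|^2\geqslant\frac{n^2}{|O|}\|\xi\|^2,\qquad\xi\in\cF^{\otimes n}.
\end{equation}

Let $i<j$, and put $b=c_{i+1}\cdots c_{j-1}$ and $b'=c_{i+2}\cdots c_j$. Naturality gives $b'b\mu_j^*=\mu_{i+1}^*b$. We also have $\mu_ib'^*=b^*\mu_i$, since $b'$ does not touch the first $i+1$ factors. Using $\mu_ic_i=\mu_i$, we obtain
\[
V_i^*V_j=\mu_ic_ib\mu_j^*=\mu_ib'^*\mu_{i+1}^*b=b^*\mu_i\mu_{i+1}^*b=b^*\mu_i^*\mu_ib.
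\]
So $V_i^*V_j$ factors, as an intertwiner of $\QG$, through $\cF^{\otimes(n-1)}$.

Suppose that an irreducible representation of $\QG$ occurs in $\cF^{\otimes n}$ but not in $\cF^{\otimes(n-1)}$, and let $\xi$ be a unit vector in its isotypic component. Then the vectors $V_j\xi$ are orthonormal, and \eqref{eq:pigeon} gives $n\leqslant|O|$. Thus only finitely many irreducible representations occur in the tensor powers of $\cF$. Since the representation $\cF$ is self-conjugate, their coefficients span a finite-dimensional Hopf $*$-subalgebra.
\end{proof}

\end{document}
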